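\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathcal{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newtheorem{result}{Result}

\title{Reduced Phase Space and Cauchy Problem of\\
Non-Relativistic Covariant RFDiff Ho\v{r}ava-Lifshitz Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the second class constraints of the non-relativistic covariant RFDiff Ho\v{r}ava-Lifshitz gravity of arXiv:1011.1857 and determine its Dirac brackets. We then prove that the non-linear field equations on a closed space have a locally well posed Cauchy problem, with exactly $D^2-D-2$ free functions, whenever the Poisson bracket of these constraints is an elliptic and invertible operator. This is the generic situation for $\lambda\neq1$. For $\lambda=1$ ellipticity requires a definite Ricci tensor, and we show that without it the usual counting of degrees of freedom can fail. There are smooth data that obey all constraints and cannot be evolved, and there are static solutions whose perturbations grow arbitrarily fast.
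\end{abstract}

\section{Introduction and Summary}\label{first}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} achieves power counting renormalizability by giving up Lorentz invariance at short distances. There the $D$ spatial coordinates and time scale as
\begin{equation}
\mathbf{x}\to l\,\mathbf{x}\ ,\qquad t\to l^z t\ ,\qquad z\geq D\ .
\end{equation}
Only the diffeomorphisms that preserve the time slices remain gauge symmetries, and the spectrum acquires a scalar graviton. In the projectable theory this mode is either a ghost or unstable around flat space \cite{SVW}.

Ho\v{r}ava and Melby-Thompson removed the scalar by adding a local $U(1)$ symmetry \cite{HMT}. They worked at the value $\lambda=1$ of the coupling in the kinetic term, and da Silva showed that the construction exists for any $\lambda$ \cite{daSilva}. Kluso\v{n} \cite{Kluson1} carried out the Hamiltonian analysis for general $\lambda$ and extended it to the theory with restricted foliation preserving diffeomorphisms (RFDiff) \cite{BPS}, which has no lapse. He found one pair of second class constraints and counted $D^2-D-2$ phase space degrees of freedom, as in General Relativity. The same system arises when the scalar curvature is fixed by a Lagrange multiplier \cite{Kluson2}. Both papers leave open the solution of the second class constraints and the form of the Dirac brackets. Perturbations and strong coupling were studied in \cite{HuangWang,LWWZ}. Mukohyama, Namba, Saitou and Watanabe \cite{MNSW} extended the non-linear counting to the non-projectable theory, where the scalar is absent only if two couplings vanish.

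These non-linear counts rest on the fact that certain Poisson brackets do not vanish. In field theory such a bracket is a differential operator, and a non-zero operator need not be invertible. The analysis of the original non-projectable theory in \cite{HKL} shows how much the rank of such an operator can matter. Moreover, invertibility alone does not guarantee that initial data can be evolved. As far as we know, no general existence theorem for the non-linear equations of the covariant theory has been published.

In this paper we replace the counting by such a theorem. We denote by $L$ the operator defined by the bracket of the two constraints, and we call a metric \emph{regular} if $L$ is elliptic and invertible. Our results are as follows.
\begin{enumerate}
\item Over regular metrics we solve the second class constraints and find the Dirac brackets. For negative spatial curvature the free variables are a unimodular metric and a traceless momentum. Their brackets are ultralocal and independent of all couplings.
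\item Near any smooth data with a regular metric, the full non-linear Cauchy problem is locally well posed, with $D^2-D-2$ free functions. This holds for every $z\geq3$ and every sign of the spatial curvature. No symmetry or weak field assumption is made, and the range $1/D<\lambda<1$ is included.
\item For $\lambda=1$ regularity requires a definite Ricci tensor, so no scalar flat metric is regular. In this case we give data that satisfy every constraint of \cite{Kluson1} but admit no evolution. We also exhibit a family of static solutions that changes from well posed to ill posed, generically, at the point where the Ricci tensor becomes indefinite.
\end{enumerate}

Several of our tools are borrowed. Constant curvature representatives of conformal classes were used to reduce General Relativity by Fischer and Moncrief \cite{FischerMoncrief}. The tensor decompositions go back to \cite{BergerEbin,FischerMarsden,Koiso}. Estimating time derivatives first, and recovering space derivatives from ellipticity, is a method familiar from elastodynamics \cite{DafermosHrusa}. The closest precedent for the third result is Giulini's study of the metric on superspace \cite{Giulini}. He observed the loss of ellipticity at $\lambda=1$, the special role of flat regions and of negative Ricci curvature, and exceptional values of $\lambda$ accumulating at $1$.

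Our results concern vacuum solutions on a closed space and are local in time. We do not study solutions that approach a metric at which $L$ has a kernel, and we do not claim that every non-elliptic background is ill posed. These questions, the asymptotically flat case and the coupling to matter are natural extensions.

In section \ref{second} we recall the theory and compute $L$. In section \ref{third} we solve the second class constraints. In section \ref{fourth} we construct the Hamiltonian flow on the reduced phase space, and in section \ref{fifth} we prove that it is well posed. Section \ref{sixth} treats $\lambda=1$.

\section{Non-Relativistic Covariant RFDiff HL Gravity}\label{second}

Let $\Sigma$ be a closed connected manifold of dimension $D\geq3$ with metric $g_{ij}$. We write $a\cdot b$ for the full contraction of two tensors, $\ip{a,b}=\int\sqrt g\,a\cdot b$, $\Delta=\nabla^i\nabla_i$, and $\mL_\xi$ for the Lie derivative.

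The action of \cite{Kluson1} contains a shift, a gauge field $\mathcal{A}$ and a prepotential $\nu$. They enter only through the $U(1)$ invariant combinations $N_i-\nabla_i\nu$ and $\mathcal{A}-\dot\nu+N^i\nabla_i\nu-\frac12\nabla^i\nu\nabla_i\nu$ of \cite{daSilva}, which from now on we call $N_i$ and $A$. With the overall constant set to one, the action is
\begin{equation}\label{action}
S=\int dt\,d^D\mathbf{x}\sqrt g\,\bigl(K\cdot GK-\mV(g)+A(R-\Omega)\bigr)\ ,\qquad K=\tfrac12(\dot g-\mL_Ng)\ ,
\end{equation}
where $\Omega$ is a constant and $GK=K-\lambda g\tr K$.\footnote{Replacing $R-\Omega$ by a function of $R$ with simple zeros only rescales $A$. In the projectable theory one can set the lapse to $1$, and the global Hamiltonian constraint then selects the solutions of zero energy. Results \ref{res1} and \ref{res2} therefore apply to that theory too.} We assume $\lambda\neq1/D$, so that
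\begin{equation}
G^{-1}\rho=\rho-\mu\,g\tr\rho\ ,\qquad \mu=\frac{\lambda}{D\lambda-1}\ ,\qquad c\equiv1-(D-1)\mu=\frac{\lambda-1}{D\lambda-1}\ .
\end{equation}
The potential is
\begin{equation}\label{pot}
\mV=\alpha\,|\nabla^{z-2}\Ric|^2+\beta\,|\nabla^{z-2}R|^2+\mV_1\ ,\qquad \alpha>0\ ,\quad z\geq3\ .
\end{equation}
Here $\mV_1$ is any linear combination of a constant and of complete contractions of the curvature and its covariant derivatives. Each term of $\mV_1$ has either fewer than $2z$ derivatives of the metric, or $2z$ derivatives and at least three curvature factors. Up to total derivatives, (\ref{pot}) includes the general parity even potential of order $2z$. The condition $\alpha>0$ says that short gravitational waves have real frequency.

With $\pi=\sqrt g\,GK$ we define
\begin{equation}
H_0=\int\frac{\pi\cdot G^{-1}\pi}{\sqrt g}+\mU(g)\ ,\qquad \mU=\int\sqrt g\,\mV\ ,\qquad J(\xi)=\int\pi\cdot\mL_\xi g\ .
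\end{equation}
We also need the linearization of the scalar curvature and its adjoint,
\begin{equation}
\mR h=\nabla^i\nabla^jh_{ij}-\Delta\tr h-\Ric\cdot h\ ,\qquad \mR^*f=\nabla\nabla f-g\,\Delta f-f\,\Ric\ .
\end{equation}
The field equations then read
\begin{equation}\label{eom}
\dot g=2K+\mL_Ng\ ,\qquad \dot\pi=-F+\sqrt g\,\mR^*A\ ,\qquad R=\Omega\ ,\qquad J(\xi)=0\ \text{ for all }\xi\ ,
\end{equation}
where $K=G^{-1}\pi/\sqrt g$ and $F=\delta(H_0+J(N))/\delta g$.

When $R=\Omega$ we have $\mR\mL_\xi g=0$. Equivalently, $\mR^*f$ is divergence free. Hence the time derivative of $R=\Omega$ gives $\mR K=0$, and we obtain the two smeared constraints
\begin{equation}
\Phi_1(f)=\int\sqrt g\,f(R-\Omega)\ ,\qquad \Phi_2(f)=\ip{f,\mR K}=\int\pi\cdot G^{-1}\mR^*f\ .
\end{equation}
For any symmetric tensor $\rho$,
\begin{equation}\label{RG}
\mR G^{-1}\rho=\nabla_i\nabla_j\rho^{ij}-c\,\Delta\tr\rho-\Ric\cdot\rho+\mu\Omega\tr\rho\ .
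\end{equation}
Thus $\Phi_2$ is the constraint $\Phi_2^{II}$ of \cite{Kluson1}, up to the divergence of the momentum constraint. The bracket of the two constraints is
\begin{equation}
\pb{\Phi_1(f),\Phi_2(f')}\approx\ip{f,Lf'}\ ,\qquad L=\mR G^{-1}\mR^*\ .
\end{equation}
We insert $\rho=\mR^*f$ into (\ref{RG}) and use
\begin{equation}
\tr\mR^*f=\mY f\ ,\qquad \mY\equiv-(D-1)\Delta-\Omega\ .
\end{equation}
This gives
\begin{equation}\label{L}
L=(D-1)c\,\Delta^2+2c\,\Omega\Delta-R^{ij}\nabla_i\nabla_j+|\Ric|^2-\mu\Omega^2\ .
\end{equation}
For $\lambda\neq1$ this operator is elliptic of fourth order. For $\lambda=1$ it is of second order, and it is elliptic precisely when $\Ric$ is definite everywhere. It is formally self-adjoint, so in the elliptic case it is invertible if and only if its kernel is trivial.

Let us see how restrictive regularity is. A necessary condition is $\ker\mR^*=0$. This is automatic for $\Omega<0$, because then $\mY>0$. It also holds for $\Omega=0$ unless $\Ric\equiv0$, because then $\mY f=0$ makes $f$ constant. Suppose that it holds, so that $Q=\mR\mR^*$ is positive and elliptic with principal symbol $(D-1)|\bk|^4$.

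For $\lambda<1/D$ the operator $G^{-1}$ is positive, and hence so is $L$. For general $\lambda\neq1$ we write $L=Q-\mu\mY^2$. The operator $Q^{-1/2}\mY^2Q^{-1/2}$ equals $D-1$ plus a compact self-adjoint operator, so its eigenvalues can accumulate only at $D-1$. Now $L$ has a kernel only if $1/\mu=D-1/\lambda$ is one of these eigenvalues. We conclude that \emph{a metric with $R=\Omega$ and $\ker\mR^*=0$ is regular for all $\lambda<1/D$, and for all other $\lambda$ outside a countable set that can accumulate only at $\lambda=1$.}

\section{Solution of the Second Class Constraints}\label{third}

We begin with $\Omega<0$. Every conformal class with negative Yamabe constant contains exactly one metric with $R=\Omega$, and no other class contains one \cite{Aubin}. Hence $\Phi_1=0$ determines $g$ as a function of the unimodular metric $\bar g=(\det g)^{-1/D}g$.

For $\Phi_2$ we do not split the momentum into its trace and traceless parts. Since $\mY$ is invertible, we can instead write, in a unique way,
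\begin{equation}\label{split}
\pi=\sqrt g\,(\sigma+\mR^*f)\ ,\qquad \tr\sigma=0\ ,\qquad f=\mY^{-1}\frac{\tr\pi}{\sqrt g}\ .
\end{equation}
As $G^{-1}\sigma=\sigma$, the constraint $\Phi_2=0$ becomes $\mR\sigma+Lf=0$. For a regular metric its general solution is therefore
\begin{equation}\label{sol}
\pi=\sqrt g\,\bigl(\sigma-\mR^*L^{-1}\mR\sigma\bigr)\ ,
\end{equation}
with $\sigma$ an arbitrary traceless tensor. The momentum constraint reduces to $\nabla_j\sigma^{ij}=0$.

The splitting (\ref{split}) is useful because variations that preserve $R=\Omega$ obey $\mR\delta g=0$. The non-local part of (\ref{sol}) then drops out of the symplectic potential,
\begin{equation}\label{potential}
\int\pi\cdot\delta g=\int\sqrt g\,\sigma\cdot\delta g=\int\bar\pi\cdot\delta\bar g\ ,\qquad \bar\pi\equiv(\det g)^{1/D}\sqrt g\,\sigma\ .
\end{equation}
The Dirac bracket is the inverse of the symplectic form induced on the constraint surface \cite{HT}. By (\ref{potential}) it is the canonical bracket on the cotangent bundle of unimodular metrics,
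\begin{align}
\pb{\bar g_{ij}(\mathbf x),\bar g_{kl}(\mathbf y)}_D&=0\ ,\nonumber\\
\pb{\bar g_{ij}(\mathbf x),\bar\pi^{kl}(\mathbf y)}_D&=\Bigl(\delta^{(k}_i\delta^{l)}_j-\frac1D\,\bar g_{ij}\bar g^{kl}\Bigr)\delta(\mathbf x-\mathbf y)\ ,\label{DB}\\
\pb{\bar\pi^{ij}(\mathbf x),\bar\pi^{kl}(\mathbf y)}_D&=\frac1D\bigl(\bar\pi^{ij}\bar g^{kl}-\bar g^{ij}\bar\pi^{kl}\bigr)\delta(\mathbf x-\mathbf y)\ .\nonumber
\end{align}
Inserting (\ref{sol}) into $H_0$ we find the Hamiltonian
\begin{equation}\label{Hred}
H=\ip{\sigma,\sigma}-\ip{\mR\sigma,L^{-1}\mR\sigma}+\mU(g)\ .
\end{equation}

For $\Omega>0$ the same formulas hold locally wherever $\mY$ is invertible. For $\Omega=0$ the metric $\bar g$ must have zero Yamabe constant, and the volume $\mathrm{Vol}$ of $g$ is a free variable. In that case we write $\pi=\sqrt g\,(\sigma+\tau g+\mR^*f)$ with constant $\tau$. The trace fixes $\tau$ and the non-constant part of $f$. Since $\mR^*1=-\Ric\not\equiv0$, the constant part is fixed by requiring $\ip{\Ric,\sigma}=0$. Again $f=-L^{-1}\mR\sigma$. The symplectic potential (\ref{potential}) gains the term $2\tau\,\delta\mathrm{Vol}$, and (\ref{Hred}) gains $D\tau^2\mathrm{Vol}/(1-D\lambda)$.

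We can also give the Dirac brackets of the original variables, for any $\Omega$. The operator
\begin{equation}
\mP=1-G^{-1}\mR^*L^{-1}\mR
\end{equation}
projects onto $\ker\mR$, the tangent space to the manifold of metrics with $R=\Omega$. Let $g[a]=\int a\cdot g$ and $\pi[w]=\int\pi\cdot w$, where $a$ and $w$ are fixed test fields. On $\Phi_2=0$ we have $\pi[w]=\pi[\mP w]$. So restricting $\pi$ to $\ker\mR$ identifies the constraint surface with the cotangent bundle of this manifold, and $\pi[w]$ is the momentum of the vector field $\mP w$.

The bracket of two momenta is minus the momentum of the commutator. We put $\varphi=L^{-1}\mR w$ and $\varphi'=L^{-1}\mR w'$. In the commutator the variations of $\varphi$ and $\varphi'$ contribute only multiples of $\Phi_2$, and we obtain
\begin{gather}
\pb{g[a],g[a']}_D=0\ ,\qquad \pb{g[a],\pi[w]}_D=\int a\cdot\mP w\ ,\nonumber\\
\pb{\pi[w],\pi[w']}_D=\partial_{\mP w}\Phi_2(\varphi')-\partial_{\mP w'}\Phi_2(\varphi)\ .\label{DB2}
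\end{gather}
Here $\partial_v$ is the derivative with respect to $g$ in the direction $v$, with $\pi$ and the smearing function held fixed. In summary:

\begin{result}\label{res1}
Over regular metrics the Dirac brackets are (\ref{DB2}). For $\Omega<0$ the solutions of the second class constraints over regular metrics correspond one-to-one, through (\ref{sol}), to pairs $(\bar g,\bar\pi)$ with $\bar\pi$ traceless. These variables have the brackets (\ref{DB}) and the Hamiltonian (\ref{Hred}).
\end{result}

\section{Hamiltonian Formalism on the Reduced Phase Space}\label{fourth}

To study the evolution we need linear coordinates in which the diffeomorphisms are also fixed. Let $\Omega$ be arbitrary, and let $(g_0,\pi_0)$ be a smooth solution of all constraints with $g_0$ regular. A subscript $0$ refers to $g_0$, and $\delta_0$ is its divergence. Let $\mX$ be the space of vector fields that are $L^2$-orthogonal to the Killing fields of $g_0$. We impose the gauge
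\begin{equation}\label{gauge}
\delta_0\,g=0\ ,\qquad N\in\mX\ .
\end{equation}
The first condition defines the usual affine slice for the action of diffeomorphisms near $g_0$ \cite{Ebin,IsenbergMarsden}.

\subsection{Function spaces}

Symmetric tensors have the $L^2$-orthogonal decomposition \cite{BergerEbin,FischerMarsden}
\begin{equation}\label{dec}
W\oplus\{\mL_\xi g_0\}\oplus\{\mR_0^*f\}\ ,\qquad W=\ker\delta_0\cap\ker\mR_0\ .
\end{equation}
The projector $\Pi$ onto $W$ is built from inverses of elliptic differential operators. It is a pseudodifferential operator of order zero, and its principal symbol is the transverse traceless projector, of rank $(D^2-D-2)/2$. We set
\begin{equation}
\Lambda^2=\Pi(1-\Delta_0)\Pi+(1-\Pi)(1-\Delta_0)(1-\Pi)\ .
\end{equation}
This operator is positive, commutes with $\Pi$ and has principal symbol $|\bk|^2$. Its powers are therefore elliptic \cite{Seeley}, and $\|\Lambda^s\cdot\|_{L^2}$ is a norm on the Sobolev space $H^s$. We write $W^s=\Pi H^s$.

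For $p\in W$ we have $\Delta_0\tr p=-\Ric_0\cdot p$, so the trace has order $-2$ on $W$. We have $G^{-1}\mR^*f=\mR^*f-\mu g\mY f$. It follows that the operators
\begin{equation}\label{MB}
M=\Pi G_0^{-1}\Pi\ ,\qquad B=\Pi G_0^{-1}\mR_0^*
\end{equation}
are of order zero, and that $M-1$ has order at most $-2$ on $W$.

We shall need to count derivatives in non-linear and non-local expressions. Let $\mathcal E^s$ and $\mathcal F^s$ be finite products of Sobolev spaces whose indices differ from $s$ by constants. We call a map $\Psi$, defined near a smooth point $u_0$, \emph{admissible} from $\mathcal E^s$ to $\mathcal F^s$ if it has two properties.
\begin{itemize}
\item[(i)] For all large $s$ it is a smooth map from an $\mathcal E^s$-neighbourhood of $u_0$ to $\mathcal F^s$.
\item[(ii)] For every real $s$ there is an $s'$ such that $u\mapsto D\Psi(u)$ is a smooth map from an $\mathcal E^{s'}$-neighbourhood of $u_0$ to the bounded operators $\mathcal E^s\to\mathcal F^s$.
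\end{itemize}

Linear pseudodifferential operators are admissible, with their usual orders. So are non-linear differential operators. Indeed, for large $s$ the space $H^s$ is an algebra closed under smooth functions, and multiplication by an element of $H^{s'}$ is bounded on any given $H^s$ once $s'$ is large. Compositions are admissible by the chain rule.

Implicit functions are admissible too. Suppose that $\Psi(u,y)$ is admissible, that $\Psi(u_0,y_0)=0$, and that $D_y\Psi(u_0,y_0)$ is an isomorphism for every $s$. Then the solution $y(u)$ of $\Psi=0$ has property (i) by the implicit function theorem. It has property (ii) because $Dy=-(D_y\Psi)^{-1}D_u\Psi$.

A function of $(q,p)\in W\times W$ will be said to have \emph{order} $(a,b)$ if it is admissible from $W^{s+a}\times W^{s+b}$ to $H^s$ near
\begin{equation}
u_0=(0,p_0)\ ,\qquad p_0=\Pi(\pi_0/\sqrt{g_0})\ .
\end{equation}

\subsection{Solution of all constraints}

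We now express $g$, $\pi$ and $N$ in terms of $(q,p)$, in four steps.

\emph{The metric.} We put $g=\psi(q)=g_0+q+\mR_0^*\phi$ and determine $\phi\in H^{s+2}$ from $R(g)=\Omega$, regarded as an equation in $H^{s-2}$. Its linearization in $\phi$ is $\mR_0\mR_0^*$, which is invertible. Hence $\psi$ is admissible from $W^s$ to $H^s$. By (\ref{dec}) it parametrizes all metrics near $g_0$ with $R=\Omega$ and $\delta_0g=0$. Moreover, $\Pi\,D\psi(q)w=w$.

The transpose of $D\psi(q)$ acts on a tensor density $E$ by
\begin{equation}\label{transp}
D\psi^TE=\Pi\,\frac{E-\sqrt g\,\mR^*\chi}{\sqrt{g_0}}\ ,\qquad\text{where}\quad \mR_0\,\frac{E-\sqrt g\,\mR^*\chi}{\sqrt{g_0}}=0
\end{equation}
determines $\chi$. This follows from $\mR D\psi\,w=0$ and $D\psi\,w=w+\mR_0^*\delta\phi$. The map $(E,q)\mapsto D\psi^TE$ is admissible from $H^s\times W^{s+2}$ to $W^s$. By (\ref{dec}), its kernel consists of the densities $\sqrt g\,\mR^*\chi+\sqrt{g_0}\,\mL_\xi g_0$.

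\emph{The momentum constraint.} We look for the momentum in the form
\begin{equation}\label{pians}
\pi=\sqrt g\,(\rho+\mR^*f)\ ,\qquad \sqrt g\,\rho=\sqrt{g_0}\,(p+\mL_\zeta g_0)\ ,\qquad\zeta\in\mX\ ,
\end{equation}
with the indices of $p+\mL_\zeta g_0$ raised by $g_0$. For any $f$ and $\zeta$ we have $D\psi^T\pi=p$. Thus $\int\pi\cdot\delta g=\ip{p,\delta q}_0$, and $(q,p)$ are canonical.

We fix $\zeta$ by requiring $J(\xi)=0$ for all $\xi\in\mX$. This condition does not involve $f$, and it is of first order in $g$ and $\rho$. Its linearization in $\zeta$ is $\zeta\mapsto\delta_0\mL_\zeta g_0$, which is invertible on $\mX$. So $\rho$ has order $(0,0)$. The condition also says that
\begin{equation}\label{divrho}
\sqrt g\,g_{ik}\nabla_j\rho^{jk}=\sqrt{g_0}\,(g_0)_{ik}\,\eta^k
\end{equation}
for a Killing field $\eta$ of $g_0$. This field is obtained from the left side by a smoothing projection.

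\emph{The constraint $\Phi_2$.} This is the equation $Lf=-\mR G^{-1}\rho$, where we use the explicit forms (\ref{RG}) and (\ref{L}). Let $f,g\in H^{s+2}$ and $\rho\in H^s$. For $\lambda\neq1$ it is an equation in $H^{s-2}$, and $L_0:H^{s+2}\to H^{s-2}$ is invertible.

For $\lambda=1$ we have $c=0$. By (\ref{divrho}), the term $\nabla_i\nabla_j\rho^{ij}$ can be expressed through $\eta$ and one derivative of $g$. The equation is then an equation in $H^s$, and $L_0:H^{s+2}\to H^s$ is invertible. In both cases $f$ has order $(0,-2)$, so $\pi$ and $K$ have order $(2,0)$.

\emph{The shift.} We determine $N\in\mX$ from $\delta_0v=0$, where $v=2K+\mL_Ng$. The linearization in $N$ is the same invertible operator as for $\zeta$. Hence $N$ has order $(1,-1)$ and $v$ has order $(2,0)$. Since also $\mR v=0$, the tensor $v$ is tangent to the image of $\psi$.

\subsection{Equations of motion}

The reduced Hamiltonian is $H(q,p)=H_0(g,\pi)$. In varying it we may add $J(N)$ with $N$ held fixed, because $J$ vanishes identically on $\mX$. This gives $\delta H=\int(v\cdot\delta\pi+F\cdot\delta g)$. From (\ref{pians}),
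\begin{equation}\label{dpi}
\delta\pi=\sqrt{g_0}\,(\delta p+\mL_{\delta\zeta}g_0)+\sqrt g\,\mR^*\delta f+T_f\,\delta g\ .
\end{equation}
Here $T_f$ is the Hessian of $\Phi_1(f)$ with respect to $g$, a symmetric differential operator of second order. The terms with $\delta\zeta$ and $\delta f$ do not contribute to $\delta H$, because $\delta_0v=0$ and $\mR v=0$. Hamilton's equations for $u=(q,p)$ are therefore
\begin{equation}\label{red}
\dot u=\bX(u)\ ,\qquad \bX=\bigl(\Pi v\ ,\ -D\psi^T(F+T_fv)\bigr)\ .
\end{equation}

Let us check that (\ref{red}) reproduces (\ref{eom}). The tensors $\dot g$ and $v$ are both tangent to the image of $\psi$ and have the same $W$ component, so $\dot g=v$. By (\ref{dpi}), the second equation in (\ref{red}) says that $D\psi^T(\dot\pi+F)=0$. Hence
\begin{equation}\label{resid}
\dot\pi+F=\sqrt g\,\mR^*A+\sqrt{g_0}\,\mL_{\zeta'}g_0
\end{equation}
for a unique function $A$ and a unique $\zeta'\in\mX$.

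Next, let $\eta$ be a Killing field of $g_0$. The whole construction is covariant under its flow. Hence $J(\eta)=\ip{p,\mL_\eta q}_0$, and this quantity is conserved by Noether's theorem. Suppose that initially
\begin{equation}\label{kill}
\ip{p,\mL_\eta q}_0=0\quad\text{for all Killing fields }\eta\text{ of }g_0\ .
\end{equation}
Then $J(\xi)=0$ for all $\xi$ and all times. For fixed $\xi$ we obtain
\begin{equation}
0=\frac{d}{dt}J(\xi)=\int(\dot\pi+F)\cdot\mL_\xi g+\pb{J(\xi),H_0+J(N)}=\int\sqrt{g_0}\,\mL_{\zeta'}g_0\cdot\mL_\xi g\ ,
\end{equation}
because the bracket is again a momentum constraint. This is the homogeneous form of the equation that determined $\zeta$. Hence $\zeta'=0$, and (\ref{eom}) holds.

Conversely, take a solution of (\ref{eom}) near $(g_0,\pi_0)$ in the gauge (\ref{gauge}), and put $p=D\psi^T\pi$. The description of the kernel of (\ref{transp}) shows that $\pi$ has the form (\ref{pians}). The constraints and the gauge force $\zeta$, $f$ and $N$ to be the ones found above. Then (\ref{red}) follows from (\ref{dpi}).

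Finally we extract the leading part of $\bX$. Its first component has order $(2,0)$. At $q=0$ it equals
\begin{equation}\label{qdot}
2\,(M-BL_0^{-1}B^*)\,p\ ,
\end{equation}
which differs from $2p$ by an operator of order at most $-2$.

In the second component, $F-\delta\mU/\delta g$ has order $(3,1)$ and $T_fv$ has order $(4,2)$. The remaining term, $\delta\mU/\delta g$, is of order $2z$ in $g$. Only the first two terms of (\ref{pot}) contribute to the principal symbol of its linearization. For $w\in W$ the variation of $R$ vanishes, and the variation of $\Ric$ is $-\frac12\Delta_0w$ plus terms of lower order. So the Hessian of $\mU$ on $W$ is $\frac\alpha2\Lambda^{2z}$ plus an operator of order $2z-1$.

We introduce the spaces
\begin{equation}
E_j=W^{(j+1)z}\times W^{jz}
\end{equation}
with norms $|\cdot|_j$ defined by $\Lambda$. Since $z\geq3$, we have $2\leq z-1$ and $4\leq2z-1$. The orders found above then imply three properties.
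\begin{itemize}
\item[(P1)] $\bX$ is admissible from $E_{j+1}$ to $E_j$. Hence there is an integer $j_0\geq1$ with the following property. For each integer $j\geq-1$, the operator $D\bX(u):E_{j+1}\to E_j$ depends smoothly on $u$ near $u_0$ in $E_{\max(j+1,j_0)}$.
\item[(P2)] Let $\bX_0(q,p)=(2p,-\frac\alpha2\Lambda^{2z}q)$. Then $D\bX(u_0)-\bX_0$ is bounded from $E_{j+1-1/z}$ to $E_j$ for every $j$.
\item[(P3)] Let $\omega((q,p),(q',p'))=\ip{q,p'}_0-\ip{p,q'}_0$, which is bounded on $E_{-1}\times E_0$. Then $b_u(w,w')=\omega(D\bX(u)w,w')$ is a bounded form on $E_0$. It is symmetric, being the Hessian of $H$.
\end{itemize}

\section{Cauchy Problem}\label{fifth}

We now show that (P1)--(P3) imply that (\ref{red}) is well posed. We fix an integer $k\geq2j_0+1$. Only finitely many norms and derivatives of $\bX$ will occur. By (P1) these derivatives are all bounded on a sufficiently small ball around $u_0$.

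Let $\bar u(t)$ be the Taylor polynomial of degree $k$ of the formal solution with initial value $u_0$. Its coefficients are smooth tensors. Put $r=\bX(\bar u)-\partial_t\bar u$. Let $\varrho=0$ if $\bX(u_0)=0$, in which case $r=0$, and let $\varrho=1$ otherwise. In all the norms that we use,
\begin{equation}\label{r}
|\partial_t^jr|\leq C\varrho|t|\quad(j<k)\ ,\qquad|\partial_t^kr|\leq C\varrho\ .
\end{equation}

Let $\Pi_n$ project both components of $u$ onto the eigenspaces of $\Lambda$ with eigenvalue at most $n$. It commutes with $\bX_0$, is symmetric with respect to $\omega$, and has norm at most one on every $E_j$. We consider the finite dimensional system
\begin{equation}\label{gal}
\dot w=\Pi_n\bigl(\bX(\bar u+w)-\bX(\bar u)+r\bigr)\ ,\qquad w(0)=\Pi_n\bigl(u(0)-u_0\bigr)\ .
\end{equation}
We write $u=\bar u+w$, denote $j$ time derivatives by a subscript $j\geq1$, and identify $w_0$ with $w$. We set
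\begin{equation}
Z(t)=\sum_{j=0}^k|w_j|_{k-j}\ .
\end{equation}
We work on an interval on which $Z\leq\delta$ and $|t|\leq\delta$, with $\delta$ small. The constants $C$ below do not depend on $n$ or $\delta$.

\emph{Time derivatives of the equation.} Differentiating (\ref{gal}) we obtain
\begin{equation}\label{wj}
w_{j+1}=\Pi_n(\mathbf A_jw_j+R_j)\ ,\qquad0\leq j\leq k\ .
\end{equation}
Here $\mathbf A_0=\int_0^1D\bX(\bar u+\tau w)\,d\tau$ and $R_0=r$, while $\mathbf A_j=D\bX(u)$ for $j\geq1$. For $j\geq1$ the remainder $R_j$ is the sum of $\partial_t^jr$, of $(D\bX(u)-D\bX(\bar u))\bar u_j$, and of multiples of
\begin{equation}
D^m\bX(u)[u_{i_1},\dots,u_{i_m}]-D^m\bX(\bar u)[\bar u_{i_1},\dots,\bar u_{i_m}]\ ,
\end{equation}
where $j-1\geq i_1\geq\dots\geq i_m\geq1$ and $i_1+\dots+i_m=j$.

Let $l=k$ or $l=k-1$, and let $j\leq l$. The first argument is controlled in $E_{l-i_1}\subset E_{l-j+1}$. Every other index obeys $i\leq\min(j-1,l/2)$. So those arguments, and $u$ itself, are controlled in $E_{\max(l-j+1,j_0)}$. We regard the term as a derivative of the operator $D\bX(u):E_{l-j+1}\to E_{l-j}$ applied to the first argument. Then (P1) gives
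\begin{equation}\label{Rj}
|R_j|_{l-j}\leq C\Bigl(\sum_{i<j}|w_i|_{l-i}+|\partial_t^jr|_{l-j}\Bigr)\ .
\end{equation}
At $t=0$, induction on $j$ in (\ref{wj}) and (\ref{Rj}) shows that $Z(0)\leq C|u(0)-u_0|_k$ when the right side is small.

\emph{Space derivatives.} Let $j\leq k-1$. The operator $\bX_0$ is an isomorphism from $E_{k-j}$ to $E_{k-j-1}$. Between the same spaces, $\mathbf A_j-D\bX(u_0)$ has norm at most $C\delta$. From (\ref{wj}) and (P2) we find
\begin{equation}
|w_j|_{k-j}\leq C\bigl(|w_{j+1}|_{k-j-1}+\delta|w_j|_{k-j}+|w_j|_{k-j-1/z}+|R_j|_{k-1-j}\bigr)\ .
\end{equation}
We absorb the term with $\delta$ and apply (\ref{Rj}) with $l=k-1$. Descending from $j=k-1$ to $j=0$, we obtain
\begin{equation}
Z\leq C\Bigl(|w_k|_0+\sum_{j<k}|w_j|_{k-j-1/z}+\varrho|t|\Bigr)\ .
\end{equation}
Interpolation between $E_0$ and $E_{k-j}$ then gives
\begin{equation}\label{ell}
Z\leq C\Bigl(\sum_{j\leq k}|w_j|_0+\varrho|t|\Bigr)\ .
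\end{equation}

\emph{Energy.} Since $\alpha>0$, the form $\omega(\bX_0w,w)$ is equivalent to $|w|_0^2$. By (P1), (P2) and interpolation, there is a $c_0>0$ such that
\begin{equation}\label{gard}
b_u(w,w)\geq c_0|w|_0^2-C|w|_{-1}^2
\end{equation}
for $u$ near $u_0$. We do not need the Hamiltonian itself to be positive. For a large constant $C_1$ we define
\begin{equation}
e=b_u(w_k,w_k)+C_1\Bigl(|w_k|_{-1}^2+\sum_{j<k}|w_j|_0^2\Bigr)\ .
\end{equation}
By (\ref{ell}) and (\ref{gard}) we have $e\leq CZ^2$ and $Z^2\leq C(e+\varrho t^2)$.

The only term in $\dot e$ that could lose derivatives vanishes by antisymmetry:
\begin{equation}
b_u\bigl(w_k,\Pi_nD\bX(u)w_k\bigr)=\omega\bigl(\Pi_nD\bX(u)w_k,\Pi_nD\bX(u)w_k\bigr)=0\ .
\end{equation}
The time derivative of the form $b_u$ is bounded on $E_0$, because $\dot u$ is bounded in $E_{j_0}$. The term with $R_k$ is bounded by (\ref{Rj}) with $l=k$. Finally, $|\dot w_k|_{-1}\leq C(Z+\varrho)$ by (\ref{wj}), and $|\dot w_j|_0\leq Z$ for $j<k$. Thus $|\dot e|\leq C(Z^2+\varrho)$, and Gr\"onwall's inequality gives
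\begin{equation}\label{apriori}
Z(t)^2\leq C\bigl(|u(0)-u_0|_k^2+\varrho|t|\bigr)\ .
\end{equation}
We choose $T\leq\delta$ and $|u(0)-u_0|_k$ so small that the right side is below $\delta^2/4$ for $|t|\leq T$. By continuity, the solution of (\ref{gal}) then exists on $[-T,T]$ and obeys (\ref{apriori}), for every $n$.

\emph{Existence.} The approximate solutions are bounded in $E_k$, and their time derivatives are bounded in $E_{k-1}$. The Sobolev embeddings are compact. By the Arzel\`a-Ascoli theorem, a subsequence therefore converges in $C([-T,T];E_s)$ for every $s<k$. The map $\bX$ is continuous from $E_{k-1}$ to $E_{k-2}$, so the limit solves (\ref{red}). It is bounded in $E_k$.

\emph{Uniqueness and continuous dependence.} Let $u$ and $u'$ be two solutions, continuous in $E_{k-1}$ and close to $u_0$. Their difference $d$ obeys $\dot d=\bar{\mathbf A}d$, where $\bar{\mathbf A}=\int_0^1D\bX(u'+\tau d)\,d\tau$. The form $\bar b=\omega(\bar{\mathbf A}\,\cdot,\cdot)$ is symmetric, satisfies (\ref{gard}) and has a bounded time derivative. Furthermore, $\bar b(d,\dot d)=\omega(\bar{\mathbf A}d,\bar{\mathbf A}d)=0$. Gr\"onwall's inequality for $\bar b(d,d)+C_1|d|_{-1}^2$ gives
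\begin{equation}\label{lip}
|u(t)-u'(t)|_0\leq C\,|u(0)-u'(0)|_0\ .
\end{equation}
This proves uniqueness. Interpolating with the bound in $E_k$ gives continuous dependence in $E_s$ for $s<k$.

Together with section \ref{fourth}, this proves our main result.

\begin{result}\label{res2}
Let the potential have the form (\ref{pot}). Let $(g_0,\pi_0)$ be a smooth solution of the constraints with $g_0$ regular. For every sufficiently large integer $k$ there are a time $T>0$ and a neighbourhood of $u_0$ in $E_k$ with the following properties.

The solutions of the constraints near $(g_0,\pi_0)$ with $\delta_0g=0$ are parametrized by the pairs $(q,p)$ in this neighbourhood that obey the finitely many conditions (\ref{kill}). Each of them is the initial value of a solution $(g,\pi,N,A)$ of (\ref{eom}) on $[-T,T]$ in the gauge (\ref{gauge}). The corresponding curve $u(t)$ is bounded in $E_k$ and continuous in $E_s$ for $s<k$. It is unique in this class, obeys (\ref{lip}), and depends continuously on the data in $C([-T,T];E_s)$. If $u_0$ is static, then also $|u(t)-u_0|_k\leq C|u(0)-u_0|_k$.
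\end{result}

Each of $q$ and $p$ has $(D^2-D-2)/2$ independent components. So the number found in \cite{Kluson1} is the number of functions that can be freely prescribed and evolved. The conditions (\ref{kill}) are absent when $g_0$ has no Killing fields. The time $T$ that we obtain may depend on $k$.

\section{The Case $\lambda=1$}\label{sixth}

For $\lambda=1$ the operator (\ref{L}) and the operator $G^{-1}\mR^*$ reduce to
\begin{equation}\label{L1}
L=-R^{ij}\nabla_i\nabla_j+|\Ric|^2-\frac{\Omega^2}{D-1}\ ,\qquad G^{-1}\mR^*f=\nabla\nabla f-f\Bigl(\Ric-\frac{\Omega}{D-1}\,g\Bigr)\ .
\end{equation}
Result \ref{res2} still applies where $\Ric$ is definite and $L$ is invertible. We now show that its conclusion can fail otherwise.

\subsection{Data that cannot be evolved}

By (\ref{RG}) and the momentum constraint, every solution with $\lambda=1$ obeys
\begin{equation}\label{alg}
\Ric\cdot K=0
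\end{equation}
at all times. Let $\Omega=0$, and suppose that the initial metric is scalar flat on $\Sigma$ and flat in a ball. Let $K\neq0$ be transverse, traceless and supported in this ball. To obtain such a tensor, take the linearized Cotton tensor of a compactly supported perturbation in three of the coordinates, and multiply it by a bump function of the remaining ones. The data $(g,\pi=\sqrt g\,K)$ satisfy all constraints, for every $\lambda$.

Suppose that for $\lambda=1$ they have a solution, with $g$, $\pi$ and $N$ of class $C^1$ in time and $C^4$ in space. At $t=0$ we have in the ball $\Ric=0$ and $\partial_t\Ric=-\Delta K$. The shift does not contribute, since $\mL_N\Ric=0$ there. The time derivative of (\ref{alg}) therefore gives
\begin{equation}
K\cdot\Delta K=0\ .
\end{equation}
Integrating over the ball we find $\nabla K=0$, and hence $K=0$. This is a contradiction. The argument uses neither the potential nor the equation for $\dot\pi$, so it holds in the projectable theory as well.

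To compare with $\lambda\neq1$, we need such a metric that is not Ricci flat. On $S^3$ we take
\begin{equation}
g=dr^2+y^{4/3}\bigl(e^{\vartheta}d\phi_1^2+e^{-\vartheta}d\phi_2^2\bigr)\ ,\qquad0<r<2\ ,
\end{equation}
where $y$ and $\vartheta$ are functions of $r$. The condition $R=0$ is
\begin{equation}
y''+\tfrac3{16}\vartheta'^2\,y=0\ .
\end{equation}
Near $r=0$ we take $\vartheta=\log r$ and $y=r^{3/4}$, which is flat space. On $(0,1]$ we put $\vartheta'=\chi_0/r+\tau\chi_1$. Here $0\leq\chi_0\leq1$ equals $1$ near $r=0$ and vanishes for $r\geq1/2$, while $\chi_1$ is a bump function supported in $(1/2,1)$.

For $\tau=0$, Sturm comparison with $r^{3/4}$ gives $y>0$ and $y'>0$ on $(0,1]$. For large $\tau$ the function $y$ has a zero in $(1/2,1)$. By continuity of the Pr\"ufer angle, there is a $\tau$ for which $y>0$ on $(0,1]$ and $y'(1)=0$. We extend $y$ and $\vartheta'$ as even functions about $r=1$. Then the $\phi_1$ circle closes at $r=0$ and the $\phi_2$ circle closes at $r=2$. Both close smoothly for suitable periods of the angles.

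This metric is scalar flat and contains a flat ball. It is not Ricci flat, because $S^3$ carries no flat metric. Its product with a flat torus $T^{D-3}$ has the same properties. By section \ref{second} it is regular for all but countably many $\lambda$. For those values, Result \ref{res2} evolves the same data.

\subsection{Static Berger spheres}

The failure is not confined to regions where the Ricci tensor vanishes. Let $D=3$, and let $I_1,I_2,I_3$ be the standard left invariant orthonormal frame on the unit sphere $S^3=SU(2)$. The Berger metric $g_0$ has the orthonormal frame $e_1=I_1$, $e_2=I_2$, $e_3=I_3/\epsilon$, where $\epsilon\neq1$. Its curvature is
\begin{equation}
\Ric_0=(4-2\epsilon^2)\,g_0+(4\epsilon^2-4)\,e_3\otimes e_3\ ,\qquad\Omega=8-2\epsilon^2\ .
\end{equation}
Other values of $|\Omega|$ are obtained by rescaling lengths. The Ricci tensor is positive for $\epsilon^2<2$ and indefinite for $\epsilon^2>2$.

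The metric is invariant under $SU(2)\times U(1)$, and every invariant symmetric tensor is a combination of $g_0$ and $\Ric_0$. This applies in particular to $\delta\mU/\delta g$. We choose the constant term of $\mV$ so that the coefficient of $g_0$ vanishes. Since $\mR_0^*1=-\Ric_0$, we then have a static solution with $\pi=N=0$ and constant $A=A_0$. All other couplings are arbitrary.

Consider the spherical harmonics of degree $n$ on which $-I_3^2=m^2$, where $m=n,n-2,\dots\geq0$. On them
\begin{equation}
-\Delta_0=n(n+2)-m^2+\frac{m^2}{\epsilon^2}\ ,
\end{equation}
and by (\ref{L1}) the operator $L_0$ has the eigenvalue
\begin{equation}\label{ell2}
\ell_{nm}=(4-2\epsilon^2)\bigl(n(n+2)-m^2\bigr)+2m^2+10\epsilon^4-16\epsilon^2\ .
\end{equation}
Each $\ell_{nm}$ is a non-zero polynomial in $\epsilon^2$. Hence $g_0$ is regular for all but countably many $\epsilon$ with $\epsilon^2<2$.

For these values, Result \ref{res2} gives the following estimate for some $s$, $T$ and $C$. All smooth data $(g,0)$ with $R=\Omega$ and $\delta_0g=0$ that are close to $g_0$ in $H^s$ have a solution with
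\begin{equation}\label{est}
\sup_{0\leq t\leq T}\bigl\|(g-g_0,\pi,N,A-A_0)\bigr\|_{H^{2z+3}}\leq C\,\|g(0)-g_0\|_{H^s}\ .
\end{equation}

From now on let $\epsilon^2>2$. Then $\Omega<4$, while every non-zero eigenvalue of $-\Delta_0$ is at least $2$. So $\ker\mY$ contains at most the constants, and $\ker\mR_0^*=0$. The decomposition (\ref{dec}), the operators (\ref{MB}) and the chart $\psi$ are therefore available.

We put $g=g_0+h$, $\pi=\sqrt{g_0}\,\rho$ and $A=A_0+a$. The linearized equations are
\begin{equation}\label{lin}
\dot h=2G_0^{-1}\rho+\mL_Ng_0\ ,\qquad\dot\rho=-Ph+\mR_0^*a\ ,\qquad\mR_0h=0\ ,\qquad\delta_0\rho=0\ ,
\end{equation}
where $P$ is the Hessian of $\mU-\Phi_1(A_0)$. This functional is diffeomorphism invariant and stationary at $g_0$, so $P\mL_\xi g_0=0$. The last two equations in (\ref{lin}) give $h=q+\mL_\xi g_0$ and $\rho=p+\mR_0^*f$, with $q,p\in W$. We project the first two equations according to (\ref{dec}) and obtain
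\begin{equation}\label{lin2}
\dot q=2(Mp+Bf)\ ,\qquad\dot p=-P_Wq\ ,\qquad L_0f+B^*p=0\ ,
\end{equation}
where $P_W=\Pi P\Pi$. The remaining projections only determine $N$ and $a$.

All these operators commute with $SU(2)\times U(1)$. The system therefore splits into finite dimensional isotypic blocks, and we consider the block $(n,m)$ of the harmonics above. The frame components of tensors in this block are harmonics of degree $n$. Hence the $H^s$ norm on the block is comparable to $n^s$ times the $L^2$ norm. For large $n$ we thus have $M=1+O(n^{-2})$ and $P_W\geq c_1n^{2z}$ with $c_1>0$. If $\ell_{nm}\neq0$, then (\ref{lin2}) reduces to
\begin{equation}\label{ode}
\ddot q=-2\,\mK P_W\,q\ ,\qquad\mK=M-\frac{BB^*}{\ell_{nm}}\ .
\end{equation}

Suppose that infinitely many blocks satisfy
\begin{equation}\label{window}
0<\ell_{nm}<\tfrac74\,\epsilon^4\ .
\end{equation}
By (\ref{L1}), the principal symbol of $B$ is minus the transverse traceless part of $\Ric_0$. The principal symbol of $B^*B$ is therefore $\frac12(4\epsilon^2-4)^2\sin^4\theta$, where $\theta$ is the angle between $\bk$ and $e_3$.

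Now $\sin^2\theta$ is the principal symbol of $1-e_3^2\Delta_0^{-1}$, which is diagonal on the harmonics. Along the blocks (\ref{window}) the number $\ell_{nm}$ stays bounded. By (\ref{ell2}), the eigenvalue of $1-e_3^2\Delta_0^{-1}$ then tends to $\epsilon^2/(2\epsilon^2-2)$. Operators of order $-1$ contribute $O(1/n)$. So for $f$ in these blocks
\begin{equation}
\|Bf\|^2=\bigl(2\epsilon^4+o(1)\bigr)\|f\|^2\ .
\end{equation}
We take $p=Bf$ and use $\|B^*Bf\|\geq\|Bf\|^2/\|f\|$. For large $n$ this gives
\begin{equation}
\ip{p,\mK p}\leq\Bigl(1-\frac87+o(1)\Bigr)\|p\|^2\leq-\frac18\,\|p\|^2\ .
\end{equation}
Evaluating the symmetric matrix $P_W^{1/2}\mK P_W^{1/2}$ on $P_W^{-1/2}p$, we see that it has an eigenvalue at most $-c_1n^{2z}/8$. This matrix is similar to $\mK P_W$. Hence (\ref{ode}) has a solution
\begin{equation}\label{grow}
q(t)=\cosh(\gamma t)\,q(0)\ ,\qquad\gamma\geq\tfrac12\sqrt{c_1}\,n^z\ .
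\end{equation}
Since $q\in W$, these modes are not pure gauge. Their growth rates are unbounded.

This also rules out (\ref{est}) in the non-linear theory. Suppose that (\ref{est}) holds, and apply it to the data $(\psi(\tau q(0)),0)$ as $\tau\to0$. The perturbations divided by $\tau$ are bounded in $L^\infty([0,T];H^{2z+3})$. The non-linear terms in (\ref{eom}) are then $O(\tau^2)$ in $L^2$. So a weak-$*$ limit solves (\ref{lin}) with initial value $(q(0),0)$ and obeys the same bound. Its $W$ component in the block $(n,m)$ solves (\ref{ode}), and hence equals (\ref{grow}). We obtain $\cosh(\gamma T)\leq C'n^s$ with $C'$ independent of $n$, which is false for large $n$.

It remains to show that (\ref{window}) can hold infinitely often. In the scalar flat case $\epsilon^2=4$ we put $n=x-1$ and $m=2y$, with $x$ odd. Then
\begin{equation}
\ell_{nm}=4\,\bigl(25-x^2+6y^2\bigr)\ .
\end{equation}
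The Pell equation $x^2-6y^2=19$ has the infinitely many solutions
\begin{equation}
x+y\sqrt6=(5+\sqrt6)(5+2\sqrt6)^j\ ,\qquad j=0,1,2,\dots\ .
\end{equation}
All of them have $x$ odd and $2y<x$, so they label actual harmonics. They give $\ell_{nm}=24$, which lies in the interval $(0,28)$ required by (\ref{window}).

In the same way, $x+y\sqrt6=5(5+2\sqrt6)^j$ gives $\ell_{nm}=0$. So at this metric $L$ has an infinite dimensional kernel, although the Ricci tensor is nowhere degenerate.

For general $\epsilon$, let $O_j$ be the set of values $\epsilon^2>2$ for which (\ref{window}) holds for some block with $n\geq j$. This set is open. To see that it is dense, take any $\epsilon_*^2>2$ and a sequence of blocks with $n\to\infty$ and $m^2/(n^2-m^2)\to\epsilon_*^2-2$. Then
\begin{equation}
\frac{\ell_{nm}}{n^2-m^2}\to2\,(\epsilon_*^2-\epsilon^2)\ .
\end{equation}
For large $n$, the function $\ell_{nm}$ of $\epsilon^2$ therefore crosses the range (\ref{window}) inside any given interval around $\epsilon_*^2$. By Baire's theorem, $\bigcap_jO_j$ is a dense $G_\delta$ set. We summarize the results of this section.

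\begin{result}\label{res3}
Let $\lambda=1$, and let the potential have the form (\ref{pot}).

(a) For $\Omega=0$ there are smooth data on $S^3\times T^{D-3}$ that obey all constraints and have no solution on any time interval. The same data have a solution for all but countably many values of $\lambda$.

(b) Consider the static Berger spheres. For all but countably many $\epsilon$ with $\epsilon^2<2$, Result \ref{res2} and the estimate (\ref{est}) hold. For a dense $G_\delta$ set of values $\epsilon^2>2$, which contains the scalar flat value $\epsilon^2=4$, the linearized equations have modes of arbitrarily large growth rate. For these values (\ref{est}) fails for every $s$, $T$ and $C$.
\end{result}

The formal counting gives $D^2-D-2$ for every $\lambda$, but Results \ref{res2} and \ref{res3} show that it does not have the same meaning in all cases. At regular metrics it describes a well posed evolution. At $\lambda=1$ and $\Omega=0$, which is the case that contains flat space and has the kinetic term of General Relativity, no metric is regular, and the constraints do not guarantee that an evolution exists.

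\end{document}
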